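\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FB}{\operatorname{FB}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\BO}{\operatorname{BO}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\ask}{\mathrm{ask}}
\newcommand{\bid}{\mathrm{bid}}

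\title{Optimality of the Random-Offerer Mechanism\\
among Simple Prior-Free Mechanisms for Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bilateral trade, a mechanism designed for the priors can always recover half
of the first-best gains from trade.  The random-offerer mechanism is specified
without the priors, and its worst-case fraction $\rho_{\rm RO}$ lies between
$1/e$ and $0.437$.  We ask whether another simple prior-free mechanism does
better.  We allow every voluntary, budget-balanced game with bounded transfers
in which equilibrium play can be determined from a fixed finite number of
orders of beliefs.  Messages, timing, and randomization are unrestricted.  We
prove that the best guarantee in this class is exactly $\rho_{\rm RO}$ times
first best, and exactly one half of second best.  More generally, random offerer
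meets every symmetric, lower semicontinuous, affinely covariant guarantee that
any mechanism in the class meets.  We also show that the classical prior-free
alternative, the Chatterjee--Samuelson double auction, has no positive
guarantee: on suitable priors, every Bayes--Nash equilibrium obtains an
arbitrarily small fraction of first best.
\end{abstract}

\section{Introduction}

A seller with private cost $S$ and a buyer with private value $B$ bargain over
one item.  The two numbers are independent, and efficient trade would create
the expected surplus
\[
   \FB:=\E[(B-S)_+].
\]
By the theorem of Myerson and Satterthwaite~\cite{MS83}, incentives, voluntary
participation, and budget balance generally put this surplus out of reach.  Let
$\SB$ be the largest gains from trade that these constraints permit.  Liu, Qin,
Ren, and Wang~\cite{LQRW26} proved the sharp bound $\SB\ge\FB/2$.  The mechanism
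attaining $\SB$ is built from both priors.

The random-offerer mechanism of Brustle, Cai, Wu, and Zhao~\cite{BCWZ17} has
rules that mention no prior.  A fair coin names a proposer, the proposer quotes
a price, and the other trader accepts or rejects.  If $\SO$ and $\BO$ are the
gains from trade when the seller and the buyer propose, the mechanism obtains
$\RO:=(\SO+\BO)/2$.  Brustle et al.\ showed that $\RO\ge\SB/2$, and much work
has since gone into the constant
\[
   \rho_{\rm RO}:=\inf_{\FB>0}\frac{\RO}{\FB}.
\]
Deng, Mao, Sivan, and Wang~\cite{DMSW22} proved that it is positive, and
Fei~\cite{Fei22} that it exceeds $0.317$.  It is smaller than one
half~\cite{BDK21,CGMZ21}.  Jo~\cite{Jo26} placed it between $1/\pi$ and
$0.4603$.  The bounds of Bei, Wu, and Zhou~\cite{BWZ26} and of Shang and
Chen~\cite{SC26} now give
\begin{equation}\label{eq:known}
   \frac1e\le\rho_{\rm RO}<0.436944.
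\end{equation}

These results analyze one protocol.  They leave open whether its shortfall from
one half could be repaired by another simple prior-free protocol, for instance
one with counteroffers, lotteries, or side bets on the traders' beliefs.  We
show that it cannot.

Our measure of simplicity follows B\"orgers and Li~\cite{BL19}.  To play random
offerer, a trader needs only a belief about the other trader's value.  Beliefs
about the other trader's beliefs are irrelevant.  We say that a mechanism has
\emph{order $d$} if it has equilibrium strategies that depend only on a
trader's value and first $d$ orders of beliefs.  Random offerer has order one.
We allow any finite order, and we let the designer choose the equilibrium.

A \emph{benchmark} is a lower semicontinuous function of the two priors that
transforms like gains from trade under a change of units or origin.  Every
positive multiple of $\FB$ is one.  Section~\ref{sec:model} gives the formal
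definitions.

\begin{theorem}\label{thm:main}
Suppose that a prior-free mechanism of finite order guarantees a benchmark
$\Phi$.  Then there is $\lambda\in[0,1]$ such that
\[
   \lambda\SO+(1-\lambda)\BO\ge\Phi
\]
for every pair of independent priors on $[0,1]$.  If $\Phi$ treats the two
traders symmetrically, then $\RO\ge\Phi$.
\end{theorem}

\begin{corollary}\label{cor:main}
The largest fraction of $\FB$ guaranteed by a prior-free mechanism of finite
order is $\rho_{\rm RO}$.  The largest such fraction of $\SB$ is $1/2$.
Random offerer attains both.
\end{corollary}

Thus $\rho_{\rm RO}$ is the optimal value of a design problem, and every upper
bound proved for random offerer applies to the whole class.  By
\eqref{eq:known}, no mechanism in the class guarantees $0.437\FB$.

Some restriction on the mechanism is necessary.  A folklore game asks both
traders to announce the priors, runs the second-best mechanism if they agree,
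and otherwise cancels trade.  It has an equilibrium attaining $\SB$ when the
priors are exactly common knowledge.  Besides finite order, we therefore ask
that a guarantee be approached as the priors approach common knowledge.  At
order one this second condition is automatic, and a guarantee has its usual
meaning.

The best-known prior-free mechanism whose usual equilibria involve the entire
hierarchy of beliefs is the $k$-double auction of Chatterjee and
Samuelson~\cite{CS83}.  The traders submit a sealed bid and ask.  If
$\bid\ge\ask$, they trade at the price $k\cdot\bid+(1-k)\cdot\ask$.  For uniform
priors and $k=1/2$, one equilibrium attains second best~\cite{MS83}.  Bad
equilibria are known to exist as well~\cite{LLR89}, so the question is whether
a good one always exists.

\begin{theorem}\label{thm:da}
For every $k\in[0,1]$ and $\varepsilon>0$, there are independent priors with
positive continuous densities on $[0,1]$ for which every pure or mixed
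Bayes--Nash equilibrium of the $k$-double auction has gains from trade at most
$\varepsilon\FB$.
\end{theorem}

The closest predecessors of Theorem~\ref{thm:main} are two characterizations.
Hagerty and Rogerson~\cite{HR87} showed that dominant-strategy trading
mechanisms are essentially posted prices.  These guarantee no constant fraction
of the gains from trade; Hartline~\cite{Har26} discusses the resulting gap
between revelation mechanisms and random offerer.  B\"orgers and Li~\cite{BL19}
showed that finite deterministic trading mechanisms that can be played with
first-order beliefs are offer games with a fixed proposer.  Their proof needs
all risk attitudes to be possible.  They note that it does not cover a domain
of risk-neutral traders, and they suggest higher-order versions of their
definition.  We treat risk-neutral traders, lotteries, and all finite orders,
and we identify the best mechanism.  For the double auction, Satterthwaite and
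Williams~\cite{SW89} showed that differentiable equilibria are generically not
ex ante incentive efficient when $0<k<1$.  Theorem~\ref{thm:da} shows that
almost all of the surplus can be lost, in all equilibria at once.

The proof of Theorem~\ref{thm:main} has three steps.  The first removes
higher-order beliefs.  In a mechanism of order $d$, the seller must behave
optimally without a conjecture about the buyer's order-$d$ belief.  Two
envelope identities then show that, after a perturbation, the effect of that
belief on the outcome depends only on the seller's cost.  Because of budget
balance, the buyer can evaluate this effect with his first-order belief alone.
For $d\ge2$ his order-$d$ belief can therefore be discarded.

The second step averages the mechanism over translations and dilations of the
value axis.  This is the Hunt--Stein device from statistics; Allouah and
Besbes~\cite{AB20} use a related reduction to scale-free auctions.

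The third step shows that an invariant mechanism cannot improve on offers.
Suppose that, under complete information, it gives the traders shares
$\kappa_S$ and $\kappa_B$ of the surplus.  By reporting a cost and a belief
concentrated near $p$, the seller can in effect post the price $p$ with
probability $\kappa_S$.  This secures her $\kappa_S$ times her monopoly profit.
Against a buyer who knows her cost, his incentives allow her no more, and
equality determines which types trade.

For Theorem~\ref{thm:da}, we show that one low ask forces the tail of the bid
distribution to decay at a fixed polynomial rate.  We then place $n$
equal-revenue blocks of buyer values at widely separated scales.  Each block
carries comparable surplus, and an equilibrium can serve essentially one.  Hard
instances with many scales also appear in~\cite{SC26}.

\section{Model and preliminaries}\label{sec:model}

An \emph{instance} is a pair $(F,G)$ of Borel distributions on $[0,1]$, with
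$S\sim F$ and $B\sim G$ independent.  It is \emph{finite} if both supports are
finite.  Traders are risk neutral.  A seller with cost $s$ who proposes a price
earns at most
\[
   M(s,G):=\max_{p\ge s}\,(p-s)\Prb[B\ge p].
\]
A proposing buyer with value $b$ maximizes $(b-p)\Prb[S\le p]$ over $p\le b$.
The quantities $\SO$ and $\BO$ may be defined by any measurable choice of
optimal prices; our results hold for every such choice.

The \emph{mirror image} of an instance replaces $(S,B)$ by $(1-B,1-S)$.  It
exchanges the roles of the traders, and it exchanges $\SO$ with $\BO$.

\begin{definition}[Benchmark]\label{def:benchmark}
A benchmark is a real function $\Phi$ on instances that is lower semicontinuous
under weak convergence and satisfies $\Phi(gF,gG)=a\,\Phi(F,G)$ whenever
$g(z)=c+az$, with $a>0$, maps both supports into $[0,1]$.  It is
\emph{symmetric} if it takes the same value on an instance and its mirror image.
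\end{definition}

\subsection{Beliefs and finite-order mechanisms}

Let $\cP(Z)$ be the set of finitely supported distributions on $Z$, and let
$\delta_z$ be the point mass at $z$.  We constrain mechanisms only at finitely
supported beliefs and finite instances.  This enlarges the class to which
Theorem~\ref{thm:main} applies and avoids measurability assumptions.

\begin{definition}[Types]\label{def:types}
The seller and buyer types of order $j$ are given by $\cS_0=\cB_0=[0,1]$ and
\[
   \cS_{j+1}:=[0,1]\times\cP(\cB_j),
   \qquad
   \cB_{j+1}:=[0,1]\times\cP(\cS_j).
\]
The two coordinates are the type's cost or value and its \emph{belief}.  Its
\emph{first-order belief} is the induced distribution of the opponent's value
or cost.  The truncation $\pi$ lowers the order by one: $\pi(s,\mu)=s$ at order
one, and $\pi(s,\mu)=(s,\pi\mu)$ at higher orders, where $\pi\mu$ is the image
of $\mu$.
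\end{definition}

By induction, every type is the truncation of some type, which we call an
\emph{extension}.  A \emph{conjecture} of $\theta=(s,\mu)\in\cS_d$ is any
$\gamma\in\cP(\cB_d)$ with $\pi\gamma=\mu$.  It describes one way to complete
the seller's beliefs at the next order.  Conjectures of buyer types are defined
in the same way.

\begin{definition}[Prior-free mechanism of order $d$]\label{def:order}
Consider a game in which each pair of strategies determines a probability of
trade and a uniformly bounded expected transfer from the buyer to the seller.
Each trader can secure utility zero by opting out.  A prior-free mechanism of
order $d\ge1$ is such a game together with a possibly mixed strategy for every
type in $\cS_d$ and $\cB_d$.  Each type's strategy must be a best response to
the opponent's assigned strategies under each of its conjectures.
\end{definition}

In other words, the strategies form an equilibrium whatever the beliefs beyond
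order $d$ may be, as in robust mechanism design~\cite{BM05}.  Random offerer has
order one: each type proposes an optimal price for its first-order belief and
accepts every weakly profitable offer.

Let $x(\theta,\omega)\in[0,1]$ and $t(\theta,\omega)\in[-C,C]$ be the trade
probability and transfer when a seller type $\theta$ with cost $s$ meets a buyer
type $\omega$ with value $b$.  The utilities $u_S:=t-sx$ and $u_B:=bx-t$ satisfy
\begin{equation}\label{eq:BB}
   u_S(\theta,\omega)+u_B(\theta,\omega)=(b-s)\,x(\theta,\omega).
\end{equation}
A trader can opt out or imitate another type.  Hence
\begin{align}
 \E_{\omega\sim\gamma}\,u_S(\theta,\omega)
 &\ge\max\bigl\{0,\ \E_{\omega\sim\gamma}
       [u_S(\theta',\omega)+(s'-s)x(\theta',\omega)]\bigr\},
 \label{eq:ICS}\\
 \E_{\theta\sim\gamma}\,u_B(\theta,\omega)
 &\ge\max\bigl\{0,\ \E_{\theta\sim\gamma}
       [u_B(\theta,\omega')+(b-b')x(\theta,\omega')]\bigr\}.
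 \label{eq:ICB}
\end{align}
Here $\gamma$ is a conjecture of $\theta$ in the first line and of $\omega$ in
the second, $\theta'$ has cost $s'$, and $\omega'$ has value $b'$.  Conversely,
any bounded $(x,t)$ satisfying these inequalities is a mechanism of order $d$
in which traders report types or opt out.  We work with this direct form.

\subsection{Guarantees}

The next definition expresses approximate common knowledge of the priors, in
the manner of Monderer and Samet~\cite{MS89}.

\begin{definition}[Accurate types]\label{def:accurate}
Fix a finite instance and $\varepsilon>0$.  A type of order one is
$\varepsilon$-accurate if its belief is the opponent's prior.  A type of order
$j\ge2$ is $\varepsilon$-accurate if its first-order belief is the opponent's
prior and its belief gives probability at least $1-\varepsilon$ to
$\varepsilon$-accurate types of order $j-1$.
\end{definition}

Every $\varepsilon$-accurate type has an $\varepsilon$-accurate extension.  At
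order one, give each opposing value the correct belief.  At higher orders,
extend each type in the support of the belief, accurately when that type is
accurate.

\begin{definition}[Guarantee]\label{def:guarantee}
A mechanism of order $d$ \emph{guarantees} a function $\Phi$ if for every
$\xi>0$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq:guarantee}
   \sum_{s,b}F(\{s\})\,G(\{b\})\,(b-s)\,x(\theta_s,\omega_b)\ge\Phi(F,G)-\xi
\end{equation}
for every finite instance $(F,G)$ and every choice of $\varepsilon$-accurate
types $\theta_s$ with cost $s\in\supp F$ and $\omega_b$ with value
$b\in\supp G$.
\end{definition}

At order one the types are $\theta_s=(s,G)$ and $\omega_b=(b,F)$, and the
definition says that equilibrium gains from trade are at least $\Phi(F,G)$.  At
higher orders it adds a continuity requirement, similar in purpose to that of
Oury and Tercieux~\cite{OT12}.

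\section{A reduction to first-order beliefs}\label{sec:collapse}

Fix a benchmark $\Phi$.  Call a mechanism of order $d$ \emph{separable} if,
whenever $\omega,\omega'\in\cB_d$ have the same truncation, the differences
\[
 \Delta x(\theta):=x(\theta,\omega)-x(\theta,\omega'),
 \qquad
 \Delta t(\theta):=t(\theta,\omega)-t(\theta,\omega')
\]
depend on $\theta$ only through its cost.  We define $\Delta u_S$ and
$\Delta u_B$ in the same way.

\begin{proposition}[Order reduction]\label{prop:collapse}
If a mechanism of finite order guarantees $\Phi$, then so does a separable
mechanism of order one.
\end{proposition}

\subsection{Two envelope identities}

\begin{lemma}[Envelope identities]\label{lem:envelope}
Consider a mechanism of order $d$ and types $\omega,\omega'\in\cB_d$ with common
truncation $\zeta$.
\begin{enumerate}[label=(\roman*)]
\item There is a function $D$ on $[0,1]$ such that $\Delta u_S(s,\mu)=D(s)$
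whenever $\mu(\zeta)>0$.
\item If $\mu(\zeta)>0$ and $r_0<\dots<r_N$ are equally spaced in $[0,1]$, then
\[
 \left|\frac1N\sum_{i=0}^{N-1}\Delta x(r_i,\mu)
       -\frac{D(r_0)-D(r_N)}{r_N-r_0}\right|\le\frac1{N\mu(\zeta)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $s$ and beliefs $\mu_0,\mu_1$ that both give $\zeta$ probability at
least $c>0$.  Choose conjectures $\gamma_i$ of $(s,\mu_i)$ with
$\gamma_i(\omega)\ge c$.  For $\tau\in[0,1]$, put
\[
 \gamma_\tau:=(1-\tau)\gamma_0+\tau\gamma_1,\qquad
 \bar\gamma_\tau:=\gamma_\tau+c(\delta_{\omega'}-\delta_\omega),\qquad
 \theta_\tau:=(s,\pi\gamma_\tau).
\]
Both $\gamma_\tau$ and $\bar\gamma_\tau$ are conjectures of $\theta_\tau$.  Let
$V(\tau)$ and $\bar V(\tau)$ be its expected utilities under them.  By
\eqref{eq:ICS}, each of these functions is a maximum, over reports
$\theta_{\tau'}$, of affine functions of $\tau$, and the maximum is attained at
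$\tau'=\tau$.  Both are therefore convex and Lipschitz, and both have the
subgradient
\[
   \E_{\gamma_1}u_S(\theta_\tau,\cdot)-\E_{\gamma_0}u_S(\theta_\tau,\cdot)
\]
at $\tau$.  Hence $V(\tau)-\bar V(\tau)=c\,\Delta u_S(\theta_\tau)$ is constant.
Comparing $\tau=0$ with $\tau=1$ proves (i).

For (ii), put $c=\mu(\zeta)$.  Choose $\gamma$ with $\pi\gamma=\mu$ and
$\gamma(\omega)=c$, and let
$\bar\gamma=\gamma+c(\delta_{\omega'}-\delta_\omega)$.  Let $U(r)$ and $y(r)$ be
the expected utility and trade probability of $(r,\mu)$ under $\gamma$.  By
\eqref{eq:ICS}, $U$ is convex with subgradient $-y$.  Thus $y$ is nonincreasing
with values in $[0,1]$, and $U(r_0)-U(r_N)=\int_{r_0}^{r_N}y$.  Comparing the
integral with its left Riemann sum gives
\[
 0\le\frac1N\sum_{i=0}^{N-1}y(r_i)-\frac{U(r_0)-U(r_N)}{r_N-r_0}\le\frac1N.
\]
The same holds for the functions $\bar U,\bar y$ defined from $\bar\gamma$.
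Subtract the two estimates and use $U-\bar U=cD$ and
$y-\bar y=c\,\Delta x(\cdot,\mu)$.
\end{proof}

\subsection{Smoothing and trembles}

Lemma~\ref{lem:envelope} falls short of separability in two ways.  It controls
$\Delta x$ only on average over costs, and only for sellers who consider $\zeta$
possible.  We remove the first defect by adding noise to costs and the second by
adding trembles to beliefs.

All outcome functions constructed in this section take values in
$[0,1]\times[-C,C]$.  By Tychonoff's theorem, every net of them has a pointwise
convergent subnet.  Each instance of \eqref{eq:ICS}, \eqref{eq:ICB}, or
\eqref{eq:guarantee} involves finitely many pairs of types.  If it holds along
the net with an error tending to zero, it holds at the limit.  We refer to this
as \emph{passing to a limit}.

\begin{lemma}[Separation]\label{lem:separation}
If a mechanism of order $d$ guarantees $\Phi$, then so does a separable
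mechanism of order $d$.  If the outcome of the first depends on the seller's
type $\theta$ only through $\pi\theta$, the same is true of the second.
\end{lemma}

\begin{proof}
\emph{Smoothing.}  Fix $N\ge2$ and put $r_i(s)=(1-1/N)s+i/N^2$ for $0\le i\le N$.
These points lie in $[0,1]$, within $1/N$ of $s$.  Let $I$ be an independent
uniform element of $\{0,\dots,N-1\}$.  Define maps $\theta\mapsto\theta^{i}$ on
seller types and $\omega\mapsto\tilde\omega$ on buyer types recursively.  At
order zero, $s^{i}=r_i(s)$ and $\tilde b=b$.  At higher orders,
\[
   (s,\mu)^{i}:=(r_i(s),\tilde\mu),
   \qquad
   \widetilde{(b,\nu)}:=(b,\tilde\nu),
\]
where $\tilde\mu$ is the law of $\tilde\omega$ for $\omega\sim\mu$, and
$\tilde\nu$ is the law of $\theta^{I}$ for $\theta\sim\nu$.  By induction, these
maps commute with $\pi$.  Set
\[
   (x_N,t_N)(\theta,\omega):=\E_I\,(x,t)(\theta^{I},\tilde\omega).
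\]

Because the maps commute with $\pi$, they carry conjectures of $\theta$ to
conjectures of $\theta^{i}$, and conjectures of $\omega$ to conjectures of
$\tilde\omega$.  Hence $(x_N,t_N)$ satisfies \eqref{eq:ICB} exactly and
\eqref{eq:ICS} with error at most $1/N$.

Let $(\xi,\varepsilon)$ be a pair for which \eqref{eq:guarantee} holds.  Fix a
finite instance $(F,G)$, and let $F_N$ be the law of $r_I(S)$.  By induction,
the maps carry $\varepsilon$-accurate types for $(F,G)$ to
$\varepsilon$-accurate types for $(F_N,G)$.  For large $N$, the costs $r_i(s)$
with $s\in\supp F$ are all distinct.  Applying \eqref{eq:guarantee} to
$(F_N,G)$ shows that the gains from trade of $x_N$ at any
$\varepsilon$-accurate types for $(F,G)$ are at least $\Phi(F_N,G)-\xi-1/N$.

Pass to a limit as $N\to\infty$.  Since $F_N\to F$ and $\Phi$ is lower
semicontinuous, we obtain a mechanism of order $d$ that guarantees $\Phi$.

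Now let $\omega,\omega'$ have common truncation $\zeta$, and take two seller
types with cost $s$ whose beliefs both give $\zeta$ probability at least $c>0$.
Apply Lemma~\ref{lem:envelope} to $\tilde\omega,\tilde\omega'$.  By part (ii),
the values of $\Delta x_N$ at the two seller types differ by at most $2/(cN)$.
By part (i), the identity $t=u_S+r_i(s)x$ at cost $r_i(s)$, and
$|r_i(s)-s|\le1/N$, their values of $\Delta t_N$ differ by at most
$2/(cN)+2/N$.  The limit mechanism, which we again call $(x,t)$, thus has the
following property:
\begin{equation}\label{eq:on-support}
 \text{$\Delta x(s,\mu)$ and $\Delta t(s,\mu)$ do not depend on $\mu$,
 provided that $\mu(\zeta)>0$.}
\end{equation}

\emph{Trembles.}  Choose nonempty finite sets $K_S\subset\cS_d$ and
$K_B\subset\cB_d$, and $\eta\in(0,1/2)$.  Let $\alpha_d$ and $\beta_d$ be
uniform on these sets, and let $\alpha_j,\beta_j$ be their truncations to order
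$j$.  Define $\theta\mapsto\hat\theta$ and $\omega\mapsto\hat\omega$ to be the
identity at order zero.  For $\theta=(s,\mu)\in\cS_{j+1}$, let $\hat\theta$ have
cost $s$, and let its belief be the law of $\hat\omega$ for
$\omega\sim(1-\eta)\mu+\eta\beta_j$.  Treat buyer types in the same way, using
$\alpha_j$.  These maps also commute with $\pi$.  Consider the outcome function
\[
   (\theta,\omega)\longmapsto(x,t)(\hat\theta,\hat\omega).
\]

If $\gamma$ is a conjecture of $\theta$, then the image of
$(1-\eta)\gamma+\eta\beta_d$ is a conjecture of $\hat\theta$.  Payoffs are
bounded, so \eqref{eq:ICS} holds with error $O(\eta)$, uniformly in $K_S$ and
$K_B$.  The same is true of \eqref{eq:ICB}.

Put $F'=(1-\eta)F+\eta\alpha_0$ and $G'=(1-\eta)G+\eta\beta_0$.  If
$\eta\le\varepsilon/2$, induction shows that the maps carry
$(\varepsilon/2)$-accurate types for $(F,G)$ to $\varepsilon$-accurate types
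for $(F',G')$.  Assign arbitrary $\varepsilon$-accurate types to the new support
points and apply \eqref{eq:guarantee} to $(F',G')$.  The two product
distributions are within total variation distance $2\eta$.  The new gains from
trade on $(F,G)$ are therefore at least $\Phi(F',G')-\xi-4\eta$.

Finally, if $\omega\in K_B$, then the belief of every $\hat\theta$ gives
$\pi\hat\omega$ positive probability.  By \eqref{eq:on-support}, the
separability condition then holds for $\omega$ and every $\omega'$ with the same
truncation.

Pass to a limit along the net in which $K_S$ and $K_B$ increase and
$\eta\downarrow0$.  Along this net $(F',G')\to(F,G)$.  The limit is a separable
mechanism of order $d$ that guarantees $\Phi$.  The last assertion of the lemma
holds because both substitutions commute with $\pi$.
\end{proof}

\subsection{Removing one order of beliefs}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
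Start with a mechanism of order $d\ge2$, and make it separable by
Lemma~\ref{lem:separation}.  Let $\omega,\omega'$ have common truncation
$\zeta$.  Since $d\ge2$, they have the same value $b$ and the same first-order
belief $F$.  By separability, $\Delta u_B=b\,\Delta x-\Delta t$ is a function of
the seller's cost alone.  Its expectation is therefore the same under every
conjecture of $\omega$ or $\omega'$.  By \eqref{eq:ICB}, applied to each of the
two types, this expectation is both nonnegative and nonpositive.  So a buyer is
indifferent among all reports with the same truncation as his type.

We choose among these reports so as to preserve gains from trade.  Fix one
seller type $\theta_s^\circ$ for each cost $s$, and give each extension $\omega$
of $\zeta$ the score
\[
   J(\omega):=\sum_sF(\{s\})\,(b-s)\,x(\theta_s^\circ,\omega).
\]
By separability, differences between these scores do not depend on the choice
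of the types $\theta_s^\circ$.  Let $e_n(\zeta)$ be an extension whose score is
within $1/n$ of the supremum, and consider
\[
   (\theta,\omega)\longmapsto(x,t)\bigl(\theta,e_n(\pi\omega)\bigr).
\]
This satisfies \eqref{eq:ICB} by indifference.  It satisfies \eqref{eq:ICS}
because $\omega\mapsto e_n(\pi\omega)$ carries conjectures of $\theta$ to
conjectures of $\theta$.  The left side of \eqref{eq:guarantee} falls by at most
$1/n$.  Passing to a limit gives a mechanism that guarantees $\Phi$ and depends
on $\omega$ only through $\pi\omega$.

The construction so far preserves the property of depending on $\theta$ only
through $\pi\theta$.  Repeating it with the traders exchanged therefore gives a
mechanism that depends only on $(\pi\theta,\pi\omega)$.  We claim that it is a
mechanism of order $d-1$.  Indeed, let $\gamma$ be a conjecture of a seller type
of order $d-1$ with cost $s$.  Then $(s,\gamma)$ is an extension of that type,
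and \eqref{eq:ICS} for the extension is the required inequality.  The buyer's
constraints follow in the same way.  The guarantee is inherited because
accurate types have accurate extensions.

Iterate until the order is one, and apply Lemma~\ref{lem:separation} once more.
\end{proof}

\section{From first-order beliefs to the random offerer}\label{sec:rigidity}

Types now have the form $\theta=(s,G)$ and $\omega=(b,F)$.  Separability says
that, for $f\in\{x,u_S,u_B\}$,
\begin{equation}\label{eq:additive}
 f(\theta,\omega)
 =f\bigl(\theta,(b,\delta_s)\bigr)+f\bigl((s,\delta_b),\omega\bigr)
  -f\bigl((s,\delta_b),(b,\delta_s)\bigr).
\end{equation}
The mechanism is thus determined by its outcomes when one trader knows the
other's value or cost.  We write these as
\begin{align*}
 X_\theta(z)&:=x\bigl(\theta,(z,\delta_s)\bigr),&
 w_\theta(z)&:=u_B\bigl(\theta,(z,\delta_s)\bigr),&
 P_\theta(z)&:=u_S\bigl(\theta,(z,\delta_s)\bigr),\\
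 Y_\omega(r)&:=x\bigl((r,\delta_b),\omega\bigr),&
 v_\omega(r)&:=u_S\bigl((r,\delta_b),\omega\bigr).
\end{align*}
The point mass at $\theta$ is a conjecture of every type $(z,\delta_s)$.  By
\eqref{eq:ICB}, $w_\theta$ is nonnegative and convex, and $X_\theta(z)$ is a
subgradient at $z$.  In particular, $X_\theta$ is nondecreasing.  Likewise,
$v_\omega$ is nonnegative and convex with subgradient $-Y_\omega$.  By
\eqref{eq:BB},
\begin{equation}\label{eq:P}
 P_\theta(z)=(z-s)X_\theta(z)-w_\theta(z)
 =-w_\theta(s)+\int_s^z\bigl(X_\theta(z)-X_\theta(r)\bigr)\,dr
 \ge-w_\theta(s).
\end{equation}

\subsection{Averaging over affine maps}

An increasing affine map $g$ acts on a type by transforming both its value and
its belief.

\begin{definition}[Invariant mechanism]\label{def:invariant}
An invariant mechanism is a triple $(x,u_S,u_B)$, with $x\in[0,1]$, defined on
pairs of types in $\R\times\cP(\R)$.  It satisfies \eqref{eq:BB},
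\eqref{eq:ICS}, \eqref{eq:ICB}, and \eqref{eq:additive}.  Applying
$g(z)=c+az$, $a>0$, to both types leaves $x$ unchanged and multiplies $u_S$ and
$u_B$ by $a$.
\end{definition}

The observations above, including \eqref{eq:P}, hold for invariant mechanisms.

\begin{lemma}[Affine averaging]\label{lem:average}
If a separable mechanism of order one guarantees $\Phi$, then some invariant
mechanism has gains from trade at least $\Phi$ on every finite instance.
\end{lemma}

\begin{proof}
We first bound utilities at small scales.  Let $L$ be the diameter of
$\{s,b\}\cup\supp F\cup\supp G$.  The law of $(B,\delta_s)$, for $B\sim G$, is a
conjecture of $\theta$.  Hence $0\le\E P_\theta(B)\le L-\E w_\theta(B)$.  Since
$w_\theta$ is one-Lipschitz, $w_\theta(b)\le2L$.  The type $(b,\delta_s)$ can
imitate $\omega$, so $u_B(\theta,\omega)\le w_\theta(b)\le2L$.  The same bound
holds for $u_S$, and \eqref{eq:BB} then gives
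\begin{equation}\label{eq:scale}
   |u_S(\theta,\omega)|\le3L,\qquad|u_B(\theta,\omega)|\le3L.
\end{equation}

A \emph{mean} on a set is a positive linear functional on all bounded real
functions that sends the constant function $1$ to $1$.  By the Markov--Kakutani
fixed-point theorem, there is a translation-invariant mean $m_1$ on
$\R/\mathbb Z$, which we identify with $[0,1)$.  There is also a
translation-invariant mean $m_2$ on $\R$ that equals the limit at $+\infty$
whenever this limit exists.  Invariance forces $m_1$ to give each interval its
length.  For a bounded function of $(c,\tau)\in[0,1)\times\R$, let $m$ apply
$m_1$ in $c$ and then $m_2$ in $\tau$.  Then $m$ is unaffected by bounded
changes on any set where $c$ lies within $O(e^{-\tau})$ of $0$ or $1$.  Call
such sets negligible.

Put $g_{c,\tau}(z)=c+e^{-\tau}z$.  For types with real values, define
\[
 \bar x(\theta,\omega):=m\bigl[x(g_{c,\tau}\theta,g_{c,\tau}\omega)\bigr],
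 \qquad
 \bar u_i(\theta,\omega):=
   m\bigl[e^{\tau}u_i(g_{c,\tau}\theta,g_{c,\tau}\omega)\bigr]
 \quad(i=S,B).
\]
The bracketed functions are set to zero when a transformed value leaves
$[0,1]$.  They are bounded by \eqref{eq:scale}.  For any finite collection of
types, values leave $[0,1]$ only on a negligible set.  Thus each of the finite
linear relations \eqref{eq:BB}, \eqref{eq:ICS}, \eqref{eq:ICB}, and
\eqref{eq:additive} passes to $(\bar x,\bar u_S,\bar u_B)$.  So does the
guarantee, since $e^\tau\Phi(g_{c,\tau}F,g_{c,\tau}G)=\Phi(F,G)$.

Finally, let $g(z)=c_0+e^{-\tau_0}z$.  Outside a negligible set,
$g_{c,\tau}\circ g=g_{c',\tau+\tau_0}$ with $c'=c+e^{-\tau}c_0\bmod1$.  The
invariance of $m_1$ and $m_2$ gives
$\bar x(g\theta,g\omega)=\bar x(\theta,\omega)$ and
$\bar u_i(g\theta,g\omega)=e^{-\tau_0}\bar u_i(\theta,\omega)$.
\end{proof}

\subsection{The structure of invariant mechanisms}

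Fix an invariant mechanism, and consider the complete-information pair
$(s,\delta_b),(b,\delta_s)$.  Both utilities are nonnegative.  If $b\le s$, both
vanish by \eqref{eq:BB}.  All pairs with $s<b$ are affinely equivalent.  Hence
there are constants $\kappa_S,\kappa_B\ge0$ such that at each of them
\begin{equation}\label{eq:kappa}
 u_S=\kappa_S(b-s),\qquad u_B=\kappa_B(b-s),\qquad
 x=\kappa:=\kappa_S+\kappa_B\le1.
\end{equation}

\begin{lemma}[Informed traders keep their shares]\label{lem:floor}
For all types $\omega=(b,F)$ and $\theta=(s,G)$,
\[
   Y_\omega(r)\ge\kappa_S\quad(r<b),
   \qquad
   X_\theta(z)\ge\kappa_B\quad(z>s).
\]
Consequently, $v_\omega(r)\ge\kappa_S(b-r)_+$ for every $r$.
\end{lemma}

\begin{proof}
Take $r<b<L$ and $\theta'=(r,\delta_L)$.  By \eqref{eq:kappa},
$w_{\theta'}(L)=\kappa_B(L-r)$.  Convexity and $w_{\theta'}(b)\ge0$ give
\[
   X_{\theta'}(b)\le\kappa_B\,\frac{L-r}{L-b}.
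\]
By \eqref{eq:additive},
$0\le x(\theta',\omega)=X_{\theta'}(b)+Y_\omega(r)-\kappa$.  Letting
$L\to\infty$ gives $Y_\omega(r)\ge\kappa-\kappa_B=\kappa_S$.  The bound on
$X_\theta$ is symmetric.  The bound on $v_\omega$ follows by integration,
because $v_\omega\ge0$.
\end{proof}

\begin{lemma}[Every price can be posted]\label{lem:secure}
For every seller type $\theta=(s,G)$,
\[
   \E_{B\sim G}\,P_\theta(B)\ge\kappa_S\,M(s,G),
   \qquad
   \sup_zX_\theta(z)\le\kappa.
\]
\end{lemma}

\begin{proof}
Let $K$ be the supremum of $X_{\theta_0}(z)$ over all types $\theta_0$ and all
$z$.  By \eqref{eq:kappa}, $K\ge\kappa$.

Fix $\theta_0$ with cost $s_0$, a price $p>s$, and $\eta>0$.  Let $\theta'$ be
the image of $\theta_0$ under $z\mapsto p+\eta(z-s_0)$.  It has cost $p$.  For
any buyer type $\omega$ with value $b$, \eqref{eq:additive},
Lemma~\ref{lem:floor}, and \eqref{eq:P} give
\[
 u_S(\theta',\omega)=P_{\theta'}(b)+v_\omega(p)-\kappa_S(b-p)_+
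 \ge-w_{\theta'}(p)=-\eta\,w_{\theta_0}(s_0).
\]
If $b>p$, then also
\[
 x(\theta',\omega)=X_{\theta'}(b)+Y_\omega(p)-\kappa
 \ge X_{\theta_0}\!\left(s_0+\frac{b-p}{\eta}\right)-\kappa_B.
\]
For $b\le p$ we use only $x\ge0$.

Apply \eqref{eq:ICS} to the type $\theta$, the report $\theta'$, and the
conjecture given by the law of $(B,\delta_s)$.  Let $\eta\downarrow0$, and take
the supremum over $\theta_0$.  We obtain
\[
   \E P_\theta(B)\ge(K-\kappa_B)(p-s)\Prb[B>p].
\]
The supremum over $p>s$ gives $\E P_\theta(B)\ge(K-\kappa_B)M(s,G)$.  For
$G=\delta_b$ with $b>s$, this reads $\kappa_S\ge K-\kappa_B$.  Hence
$K=\kappa$, and both assertions follow.
\end{proof}

Call a finite instance \emph{generic} if every cost and value in its supports
that earns positive profit as a proposer has a unique optimal price.

\begin{proposition}[Invariant mechanisms do not beat offers]\label{prop:rigid}
On every generic instance, the gains from trade of an invariant mechanism are
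at most $\kappa_S\SO+\kappa_B\BO$.
\end{proposition}

\begin{proof}
Take $s\in\supp F$ and $b\in\supp G$ with $s<b$.  Both traders earn positive
profit as proposers.  Let $p_s$ and $q_b$ be their unique optimal prices, and put
$\theta=(s,G)$ and $\omega=(b,F)$.

By Lemmas~\ref{lem:floor} and~\ref{lem:secure}, the nondecreasing function
$X_\theta$ takes values in $[\kappa_B,\kappa]$ on $(s,\infty)$.  Let $\sigma$ be
the Stieltjes measure of its right-continuous version on that interval.  The
total mass of $\sigma$ is at most $\kappa_S$.  Since $w_\theta\ge0$, the
identities in \eqref{eq:P} give
\[
 P_\theta(z)\le0\quad(z\le s),
 \qquad
 P_\theta(z)\le\int_{(s,z]}(p-s)\,d\sigma(p)\quad(z>s).
\]
Together with Lemma~\ref{lem:secure}, this yields
\[
 \kappa_SM(s,G)\le\E P_\theta(B)
 \le\int(p-s)\Prb[B\ge p]\,d\sigma(p)\le\kappa_SM(s,G).
\]
Equality holds throughout.  As $M(s,G)>0$ and its maximizer is unique, we must
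have $\sigma=\kappa_S\delta_{p_s}$.  Since $X_\theta\le\kappa$, it follows that
\[
   X_\theta(b)\le\kappa_B+\kappa_S\mathbf1\{b\ge p_s\}.
\]
Exchanging the traders gives
$Y_\omega(s)\le\kappa_S+\kappa_B\mathbf1\{s\le q_b\}$.  By
\eqref{eq:additive},
\[
 x(\theta,\omega)=X_\theta(b)+Y_\omega(s)-\kappa
 \le\kappa_S\mathbf1\{b\ge p_s\}+\kappa_B\mathbf1\{s\le q_b\}.
\]
Multiply by $b-s$ and average.  Pairs with $b\le s$ contribute at most zero to
the mechanism and exactly zero to $\SO$ and $\BO$.
\end{proof}

\subsection{Arbitrary priors}

Gains from trade under optimal offers are not continuous in the priors.  A
one-sided approximation is enough for our purpose.

\begin{lemma}[Generic approximation]\label{lem:generic}
For every instance and every choice of optimal offers, there are generic
instances converging weakly to it with $\SO_n\le\SO+1/n$ and
$\BO_n\le\BO+1/n$.
\end{lemma}

\begin{proof}
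Put $h=1/n^2$.  For $\eta\in[1/n,2/n]$, let
\[
   S':=h\lceil S/h\rceil+\eta,\qquad B':=h\lfloor B/h\rfloor.
\]
An optimal price with positive profit lies in the responder's support.  Distinct
support points have distinct acceptance probabilities, so a tie between two of
them is a nontrivial linear equation in $\eta$.  Choose $\eta$ to avoid these
finitely many equations.

Let $G'$ be the law of $B'$.  Since $B-h\le B'\le B$, we have
$M(r+h,G)\le M(r,G')\le M(r,G)$ for all $r$.  Let a cost $s$ correspond to $s'$.
Let $y$ and $y'$ be the acceptance probabilities of their optimal offers in the
respective instances.  Cost $s$ can copy the offer of $s'$ against $G'$, and
cost $s'+h$ can copy the offer of $s$ against $G$.  Therefore
\[
 (s'-s)y'\le M(s,G')-M(s',G')\le M(s,G)-M(s'+h,G)\le(s'-s+h)y.
\]
Thus $y'\le y+h/\eta\le y+1/n$.  Both acceptance events are upper sets in $B$,
so they are nested.  On the new event, $0\le B'-s'\le B-s\le1$, and on the old
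event $B-s\ge0$.  The gains from trade of this seller type consequently rise by
at most $1/n$.  Averaging over $S$ gives the bound for $\SO$.

Subtracting $\eta$ from both $S'$ and $B'$ shows that the construction is
symmetric between the traders, so the bound for $\BO$ follows as well.  Finally,
divide all values by $1+2/n$ to return to $[0,1]$.
\end{proof}

In particular, $\rho_{\rm RO}$ does not depend on how proposers break ties.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:collapse}, Lemma~\ref{lem:average}, and
Proposition~\ref{prop:rigid} give $\kappa_S,\kappa_B\ge0$ with
$\kappa_S+\kappa_B\le1$ such that $\Phi\le\kappa_S\SO+\kappa_B\BO$ on generic
instances.  Put $\lambda=\kappa_S$.  For an arbitrary instance,
Lemma~\ref{lem:generic} and lower semicontinuity give
\[
 \Phi(F,G)\le\liminf_n\Phi(F_n,G_n)\le\lambda\SO+(1-\lambda)\BO.
\]
If $\Phi$ is symmetric, the same inequality for the mirror image, with mirrored
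offers, reads $\Phi(F,G)\le\lambda\BO+(1-\lambda)\SO$.  The average of the two
is $\Phi\le\RO$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Random offerer has order one.  It guarantees $\rho_{\rm RO}\FB$ by definition,
and $\SB/2$ by~\cite{BCWZ17}.  If a mechanism of finite order guarantees
$\rho\FB$ with $\rho>0$, then Theorem~\ref{thm:main} gives $\RO\ge\rho\FB$ on
all instances.  Hence $\rho\le\rho_{\rm RO}$.

For second best, consider
\[
   \FP:=\sup_p\E\bigl[(B-S)\mathbf1\{S<p<B\}\bigr].
\]
The integrand is bounded and lower semicontinuous, so $\FP$ is a symmetric
benchmark.  Fixed prices are feasible mechanisms, so $\FP\le\SB$.  A mechanism
guaranteeing $\rho\SB$ therefore guarantees $\rho\FP$, and
Theorem~\ref{thm:main} gives $\RO\ge\rho\FP$.

Take $S=0$, and let $B$ be supported on $\{2^{-i}:0\le i\le n\}$ with
$\Prb[B\ge2^{-i}]=2^{i-n}$.  The price $1$ is optimal for the seller and gives
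$\SO=2^{-n}$.  Also $\BO=\FP=\E B=2^{-n}(1+n/2)$.  Thus
$\rho\le1/2+1/(n+2)$ for every $n$.
\end{proof}

\section{An explicit hard family for the double auction}\label{sec:da}

This section proves Theorem~\ref{thm:da} in the standard common-prior model.
Bids and asks lie in $[0,1]$.  The mirror image exchanges $k$ with $1-k$, so we
may assume $k<1$.

\subsection{A tail bound for equilibrium bids}

Fix a Bayes--Nash equilibrium.  Almost surely, each submitted bid or ask is
optimal for the trader who submits it.  If $\beta$ is an optimal bid for value
$b$, then
\begin{equation}\label{eq:no-loss}
   \Prb[b<\ask\le\beta]=0.
\end{equation}
Otherwise, lowering the bid to $b$ would remove trades at prices above $b$
without raising any other price.  The seller satisfies the symmetric condition.
Hence, almost surely, trade implies $\ask\le B$ and $\bid\ge S$.  Put
\[
   y(p):=\Prb[\bid\ge p],
   \qquad
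   R(h):=\sup_{0\le a\le h}a\,\Prb[B\ge a].
\]

\begin{lemma}[A low ask limits high bids]\label{lem:tail}
If $h>0$ and $\Prb[\ask\le h]>0$, then
\[
   y(p)\le\frac{R(h)}{(1-k)h}\left(\frac hp\right)^{1-k}
   \qquad(h\le p\le1).
\]
\end{lemma}

\begin{proof}
Let $a$ be the essential supremum of the ask conditional on $\ask\le h$.  Every
interval $(b,a]$ with $b<a$ contains the ask with positive probability.  By
\eqref{eq:no-loss}, values below $a$ do not bid $a$ or more.  Thus
$a\,y(a)\le R(h)$.

If $k>0$, no optimal bid lies in $(a,h]$, because lowering it to $a$ keeps the
same trades and reduces their price.  Then $y$ is constant on $(a,h]$.  For
every $k\ge0$ we therefore have
\begin{equation}\label{eq:gap}
   k\int_a^hy(r)\,dr\le k\,h\,y(h).
\end{equation}

A seller with cost $s$ who asks $p$ earns $(p-s)y(p)+k\int_p^1y(r)\,dr$.  There
are asks $a_n\le a$ converging to $a$, each optimal for some cost $s_n\ge0$.
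Compare $a_n$ with any $p\ge a$.  Since $s_n(y(a_n)-y(p))\ge0$, optimality gives
$p\,y(p)\le a_ny(a_n)+k\int_{a_n}^py$.  The function $y$ is left-continuous, so
\begin{equation}\label{eq:Z}
   p\,y(p)\le Z(p):=a\,y(a)+k\int_a^py(r)\,dr\qquad(p\ge a).
\end{equation}
By \eqref{eq:gap} and \eqref{eq:Z}, $Z(h)\le R(h)+kZ(h)$.  Moreover,
$Z'(p)=k\,y(p)\le kZ(p)/p$ almost everywhere, so $Z(p)p^{-k}$ is nonincreasing
on $[h,1]$.  Hence $p\,y(p)\le(p/h)^kR(h)/(1-k)$.
\end{proof}

\subsection{The two distributions}

We use unnormalized masses.  Multiplying either prior by a constant does not
affect ratios of gains from trade.  Lemma~\ref{lem:tail} remains valid when $y$
and $R$ are both computed from the unnormalized buyer measure.

Fix $n\ge3$.  We define $n$ blocks, from the highest values down, using positive
integers $L_1,\dots,L_n$.  Let $f_j=(n+1)^{-j}$ and $g_1=1$.  For $j\ge2$, let
$g_j$ be the total buyer mass in blocks $1,\dots,j-1$.  Put
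\[
   h_j:=\frac1{f_jg_jL_j},\qquad s_j:=2^{-L_j}h_j.
\]
Block $j$ has seller mass $f_j$ at cost $s_j$.  It has buyer mass $2^ig_j$ at
value $2^{-i}h_j$ for each $i=0,\dots,L_j-1$.  The total value of its buyers is
\begin{equation}\label{eq:block-value}
   L_jg_jh_j=1/f_j.
\end{equation}

Take $L_1=n+1$, so that $h_1=1$.  Once $L_1,\dots,L_j$ are fixed, so is
$g_{j+1}$, and $h_{j+1}\to0$ as $L_{j+1}\to\infty$.  Choose $L_{j+1}$ so large
that
\begin{equation}\label{eq:choice}
 h_{j+1}<s_j,\qquad
 g_{j+1}h_{j+1}\le g_jh_j,\qquad
 \frac{3g_{j+1}}{1-k}\left(\frac{h_{j+1}}{s_j}\right)^{1-k}\le\frac1n.
\end{equation}

To obtain densities, fix a small $\eta\in(0,1)$.  Spread each buyer atom at $v$
over $[(1-\eta)v,v]$, and each seller atom at $s$ over $[s,(1+\eta)s]$, using
continuous densities that vanish at the endpoints.  Then add uniform mass $\eta$
on $[0,1]$ to each prior.

\subsection{The limiting ratio}

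\begin{proof}[Proof of Theorem~\ref{thm:da}]
Before smoothing, $s_j$ is at most half of each buyer value in block $j$.  By
\eqref{eq:block-value}, pairs within that block contribute at least $1/2$ to
first best.  For small $\eta$ we therefore have $\FB\ge n/2-1$.  We also take
$\eta$ so small that pairs involving a uniform component contribute at most $1$
to first best.

Before smoothing, the buyer mass at or above $2^{-i}h_j$ is at most
$2^{i+1}g_j$.  The product of this value and its tail mass is at most $2g_jh_j$.
Spreading the atoms downward does not raise any tail.  By the second condition
in \eqref{eq:choice} and $g_j\ge1$,
\begin{equation}\label{eq:R}
   R(h_j)\le2g_jh_j+\eta h_j\le3g_jh_j.
\end{equation}

Fix an equilibrium, and let $T_{ij}$ be its gains from trade between sellers in
block $i$ and buyers in block $j$.  If $i<j$, costs exceed values and
$T_{ij}\le0$.  If $i\ge j$, then \eqref{eq:block-value} gives
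$T_{ij}\le f_i/f_j$.  In particular,
\[
   T_{jj}\le1,\qquad
   \sum_{i>j}T_{ij}\le n\sum_{m\ge1}(n+1)^{-m}=1,
\]
where the second sum runs over all pairs $i>j$.

If $\Prb[\ask\le h_j]=0$, buyers in block $j$ do not trade, so $T_{jj}=0$.  If
$j<n$ and $\Prb[\ask\le h_{j+1}]>0$, then Lemma~\ref{lem:tail}, \eqref{eq:R},
and \eqref{eq:choice} give $y(s_j)\le1/n$.  Sellers in block $j$ trade only
with bids of at least $s_j$, so in this case $T_{jj}\le f_j\,y(s_j)\le1/n$.  The
only index that can escape both cases is the largest $j$ with
$\Prb[\ask\le h_j]>0$.  Hence $\sum_jT_{jj}\le2$.

Including the uniform components, total gains from trade are at most $4$.  Their
ratio to first best is at most $8/(n-2)$, which tends to zero.
\end{proof}

\section{Conclusion}

Among prior-free mechanisms of finite order, the best guarantees are
\[
   \rho_{\rm RO}\cdot\FB\qquad\text{and}\qquad\tfrac12\SB,
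\]
and one coin toss followed by one offer attains both.  The double auction does
not offer an alternative, since even its best equilibrium can lose almost all
of the surplus.

Our argument does not compute $\rho_{\rm RO}$, and it has two further limits.
At orders above one it uses the continuity in Definition~\ref{def:guarantee}; we
do not know whether a guarantee at exact common knowledge alone implies the same
conclusion.  It also uses exact budget balance.  Appendix~\ref{app:burning}
permits money burning at order one under ex post individual rationality, but
the case of money burning at higher orders remains open.

\appendix

\section{Money burning at order one}\label{app:burning}

Suppose now that the buyer pays $t_B$ and the seller receives $t_S\le t_B$.
Utilities are $u_S=t_S-sx$ and $u_B=bx-t_B$, so \eqref{eq:BB} weakens to
$u_S+u_B\le(b-s)x$.  Burned money is not deducted from gains from trade.

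\begin{proposition}[Weak budget balance]\label{prop:burning}
Theorem~\ref{thm:main} holds for mechanisms of order one of this kind, provided
that $u_S,u_B\ge0$ at every pair of types.
\end{proposition}

\begin{proof}
The proofs of Lemmas~\ref{lem:envelope} and~\ref{lem:separation} do not use
budget balance.  Their constructions preserve $t_S\le t_B$ and, in the limit,
$u_S,u_B\ge0$.  Applied with $t_S$ in place of $t$, they give
\eqref{eq:additive} for $x$ and $t_S$.  Applied next with the traders exchanged,
they give it for $t_B$.  The second application retains the first conclusion,
because each substitution sends types with equal values to types with equal
values.  Thus \eqref{eq:additive} holds for $x$, $u_S$, and $u_B$.

The bound \eqref{eq:scale} follows from $0\le u_S,u_B\le|b-s|$, so the averaging
in Lemma~\ref{lem:average} applies.

Let $\kappa$ be the complete-information trade probability of the averaged
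mechanism.  Initially we know only that $\kappa\ge\kappa_S+\kappa_B$.  The proof
of Lemma~\ref{lem:floor} still gives $Y_\omega(r)\ge\kappa-\kappa_B$ for $r<b$.
For $\omega=(b,\delta_s)$ with $s<b$, integration yields
\[
   \kappa_S(b-s)=v_\omega(s)\ge(\kappa-\kappa_B)(b-s).
\]
This restores \eqref{eq:kappa}.

The remaining proofs use budget balance only through \eqref{eq:P}.
Lemma~\ref{lem:secure} needs $P_\theta\ge-w_\theta(s)$, which holds because
$P_\theta\ge0$.  Proposition~\ref{prop:rigid} needs
$P_\theta(z)\le(z-s)X_\theta(z)-w_\theta(z)$, which is weak budget balance.
\end{proof}

\end{document}
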